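\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Exact Cauchy superdiffusion and mixing in a canonical rotor lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study kicked rotors with a logarithmic pair potential, whose two-rotor case is the symplectic map of Okubo and Umeno. For negative couplings of any strength on any connected locally finite graph, including $\mathbb Z^d$, the action gained in $n$ steps is exactly multivariate Cauchy, for every $n$ and every initial action. The actions can be coupled to a Cauchy process with almost sure error $O(\log n\,(\log\log n)^2)$. The lattice is mixing apart from conservation of the total action, and its optimal mixing rate is $2\pi$ times the minimum cut of the graph. For positive couplings above the instability threshold of a finite graph, we prove exponential mixing and convergence to the same Cauchy process. The Lyapunov exponent of two rotors is of order $|\varepsilon|^{1/3}$ as $\varepsilon\uparrow0$.
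\end{abstract}
\maketitle

\paragraph{Introduction}

Mixing has been proved for few nonlinear systems with many degrees of freedom. Results for lattices usually concern weakly coupled units that are already chaotic \cite{KL}. Exact correlations are known for coupled cat maps, which are linear \cite{GO}, and for dual symplectic circuits \cite{Dual}. In two dimensions, resonances have been computed for Anosov maps built from finite Blaschke products \cite{SBJ,PS}.

Superdiffusion has been proved in the form of stable limit laws, for example for Gibbs--Markov maps \cite{AD} and billiards with cusps \cite{JPZ}. These laws are asymptotic in time.

Okubo and Umeno \cite{OU16} proposed two rotors with a tangent kick of strength $\varepsilon$ as a canonical model with both properties; see also \cite{VS}. For $\varepsilon<0$ or $\varepsilon>2/\pi$, they inferred mixing from the theory of Anosov diffeomorphisms and a stable law from a limit theorem for mixing sequences. They supported the Cauchy form of this law numerically. Their sequel \cite{OU17}, which cuts off the singularity, finds numerically that the action is nearly Cauchy at finite times. We treat the singular map directly and use none of these conclusions.

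We allow any number of rotors and prove the following for negative couplings.
(i) All resonances and the optimal mixing rate are explicit, also in infinite volume (Theorem \ref{mixA}).
(ii) The Cauchy law is exact at every time (Theorem \ref{exact}), and this gives the law of the kinetic energy (Theorem \ref{energy}).
(iii) Orbits follow a Cauchy process up to a nearly logarithmic error (Theorem \ref{strong}).
(iv) The weak-coupling Lyapunov exponent of two rotors is determined up to constants (Theorem \ref{lyap}).
Theorems \ref{mixB}, \ref{approx} and \ref{functional} treat positive couplings, so the whole parameter range of \cite{OU16} is covered.

Several tools come from earlier work. The expansion in Fourier paths is from \cite{RRW}. The link between inner functions and Cauchy laws is classical \cite{Letac}, and a related multidimensional identity is in \cite{AF}. Exponential weights on Fourier modes and triangular composition operators appear in \cite{FR,SBJ}. We also use a quadratic form in the manner of Lewowicz \cite{Lew} and a splitting in the manner of Lax and Phillips \cite{LP}. The new point is that the tangent kick makes this form monotone along every Fourier path, on every graph.

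Let $(V,B)$ be a connected, locally finite graph with at least two vertices. Orient each bond $b=(v,v')$, and put $\partial_b=\delta_v-\delta_{v'}$ and $\nabla_bx=x_v-x_{v'}$. For angles $\theta\in\mathbb T^V$, where $\mathbb T=\mathbb R/\mathbb Z$, and actions $I\in\mathbb R^V$, the Hamiltonian and the force are
\begin{equation}
H=\frac12\sum_vI_v^2-\frac1\pi\sum_b\varepsilon_b\log|\cos\pi\nabla_b\theta|,\qquad
F(\theta)=-\sum_b\varepsilon_b\tan(\pi\nabla_b\theta)\,\partial_b .
\end{equation}
For infinite $V$ the first expression is formal, but each component of $F$ is a finite sum. The map $T$ is
\begin{equation}
\theta(n+1)=\theta(n)+I(n),\qquad I(n+1)=I(n)+F(\theta(n+1)).
\end{equation}
A single bond gives the map of \cite{OU16}. We consider two regimes.
\begin{itemize}
\item[(A)] All $\varepsilon_b<0$, and $V$ is finite or infinite.
\item[(B)] All $\varepsilon_b>0$, $V$ is finite, and
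$\Gamma:=\min\{\sum_b\varepsilon_b(\nabla_bx)^2:\ \sum_vx_v=0,\ |x|=1\}>4/\pi$.
\end{itemize}
Here $|\cdot|$ is the Euclidean norm. For positive couplings, $\Gamma>4/\pi$ says exactly that the fixed point $\theta=I=0$ is hyperbolic in all relative directions. For two rotors $\Gamma=2\varepsilon$, so (B) is $\varepsilon>2/\pi$.

With $I$ taken modulo 1, $T$ is a composition of two shears of $\mathbb T^V\times\mathbb T^V$. It is therefore invertible almost everywhere and preserves the Haar measure $\mu$. The gained action
\[
P(n)=I(n)-I(0)=\sum_{j=1}^nF(\theta(j))
\]
is a function on this space.

Let $\mathcal R$ and $\mathcal Z$ be the finitely supported real and integer vectors on $V$. Take independent standard Cauchy processes $L_b$, and define
\[
\Lambda(\xi)=\sum_b|\varepsilon_b||\nabla_b\xi|,\qquad W(t)=\sum_b|\varepsilon_b|L_b(t)\,\partial_b .
\]
Then $\E e^{2\pi i\xi\cdot W(t)}=e^{-2\pi t\Lambda(\xi)}$ for $\xi\in\mathcal R$. Expand one kick as
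\[
\Phi_\xi(\theta)=e^{2\pi i\xi\cdot F(\theta)}=\sum_{m\in\mathcal Z}c_\xi(m)e^{2\pi im\cdot\theta}.
\]
Put $s=1$ in (A) and $s=-1$ in (B).

\begin{lemma}\label{kick}
For $\xi\in\mathcal R$ we have $c_\xi(0)=e^{-2\pi\Lambda(\xi)}$. If $m\ne0$ and $c_\xi(m)\ne0$, then $s\,m\cdot\xi>0$, and the entries of $m$ sum to zero.

For $\xi\neq0$, $\nu=\xi/|\xi|$ and $\tau>0$, the function $\Phi_\xi^\tau$ with Fourier coefficients $c_\xi(m)e^{-2\pi\tau s\,m\cdot\nu}$ satisfies
\begin{align}
\|\Phi^\tau_\xi\|_\infty&\le\exp\Big(-2\pi|\xi|\sum_b|\varepsilon_b||\nabla_b\nu|\tanh(\pi\tau|\nabla_b\nu|)\Big),\label{sup}\\
\|\Phi^\tau_\xi-1\|_\infty&\le2\pi|\xi|\sum_b|\varepsilon_b||\nabla_b\nu|\coth(\pi\tau|\nabla_b\nu|).\label{near}
\end{align}
The sums run over the finitely many bonds with $\nabla_b\xi\ne0$.
\end{lemma}

\begin{proof}
The case $\xi=0$ is trivial. Otherwise, for these bonds put $t_b=|\varepsilon_b||\nabla_b\xi|$, $\sigma_b=s\operatorname{sign}\nabla_b\xi$ and $z_b=e^{2\pi i\sigma_b\nabla_b\theta}$. Since $\tan\pi x=i(1-z)/(1+z)$ for $z=e^{2\pi ix}$,
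\[
\Phi_\xi=\prod_b\phi_{t_b}(z_b),\qquad \phi_t(z)=\exp\Big(-2\pi t\,\frac{1-z}{1+z}\Big).
\]
The function $\phi_t$ is holomorphic and bounded by 1 in the unit disc, and $\phi_t(0)=e^{-2\pi t}$.

Put $r_b=e^{-2\pi\tau|\nabla_b\nu|}<1$. The product $\prod_b\phi_{t_b}(r_bz_b)$ has an absolutely convergent expansion in the frequencies $m=\sum_bj_b\sigma_b\partial_b$ with integers $j_b\ge0$. These satisfy
\[
s\,m\cdot\xi=\sum_bj_b|\nabla_b\xi| .
\]
Thus each $m$ arises from finitely many $(j_b)$, and $m\cdot\xi=0$ only if all $j_b=0$. Also $\prod_br_b^{j_b}=e^{-2\pi\tau s\,m\cdot\nu}$. As $\tau\downarrow0$, the product tends boundedly and almost everywhere to $\Phi_\xi$. This proves the statements about $c_\xi$ and identifies the product with $\Phi^\tau_\xi$.

For $|z|=r<1$ we have $\operatorname{Re}\frac{1-z}{1+z}\ge\frac{1-r}{1+r}$ and $|\frac{1-z}{1+z}|\le\frac{1+r}{1-r}$. The first inequality gives (\ref{sup}). The second gives (\ref{near}), because $|e^{-y}-1|\le|y|$ when $\operatorname{Re}y\ge0$.
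\end{proof}

The characters $\chi_{k,l}=e^{2\pi i(k\cdot I+l\cdot\theta)}$, with $k,l\in\mathcal Z$, form an orthonormal basis of $L^2(\mu)$. We write $(f,g)=\int f\bar g\,d\mu$ and $\hat f(k,l)=(f,\chi_{k,l})$. Define unitary operators $U_\xi f=(\Phi_\xi f)\circ T$ and $U=U_0$. Substitution gives
\begin{equation}\label{rule}
U_\xi\chi_{k,l}=\sum_mc_{k+\xi}(m)\,\chi_{k',l'},\qquad l'=l+m,\quad k'=k+l',
\end{equation}
and
\begin{equation}\label{product}
U_{\xi_1}\cdots U_{\xi_n}1=\exp\Big(2\pi i\sum_{j=1}^n\xi_j\cdot F(\theta(j))\Big).
\end{equation}
A \emph{step} is a transition $(k,l)\to(k',l')$ in (\ref{rule}) with nonzero amplitude, and a \emph{path} is a sequence of steps. A matrix element of a product of these operators is an iterated sum of amplitudes over paths.

\paragraph{Mixing property}

We first treat (A).

\begin{definition}
Let $Q=k\cdot l$. The state $(k,l)$ is \emph{incoming} if $Q<0$, \emph{resting} if $l=0$, and \emph{outgoing} if $Q\ge0$ and $l\ne0$.
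\end{definition}

\begin{lemma}\label{paths}
Assume (A), and let $(k_j,l_j)_{0\le j\le n}$ be a path for $U$.
\begin{itemize}
\item[(a)] An outgoing state steps only to outgoing states. A resting state $(k,0)$ steps either to itself, with amplitude $e^{-2\pi\Lambda(k)}$, or to an outgoing state.
\item[(b)] If the last state is incoming, then $|k_0|>n$.
\item[(c)] If the first state is outgoing, then $|k_n|\ge n$.
\end{itemize}
\end{lemma}

\begin{proof}
For one step,
\begin{equation}\label{Q}
Q'=Q+k\cdot m+|l'|^2,\qquad |k'|^2-|k|^2=2Q'-|l'|^2 .
\end{equation}
By Lemma \ref{kick}, $k\cdot m>0$ unless $m=0$.

(a) Suppose $Q\ge0$. If $m\ne0$, then $Q'>0$, so the new state is outgoing. If $m=0$, then $l'=l$. In that case an outgoing state stays outgoing and a resting state is unchanged.

(b) Since $Q$ never decreases, all states of the path are incoming. Hence $|l_j|\ge1$, and (\ref{Q}) gives $Q_j\le-(n-j+1)$. Summing the second identity in (\ref{Q}) gives $|k_0|^2\ge|k_n|^2+n^2+2n$. Also $k_n\ne0$.

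(c) All states are outgoing, so $|l_j|\ge1$ and $Q_j\ge j$. Therefore
\[
|k_j|^2-|k_{j-1}|^2\ge2Q_{j-1}+|l_j|^2\ge2j-1 .
\]
Sum over $j$.
\end{proof}

Let $\Pi$ project onto the characters $\chi_{k,0}$ with constant $k$. For infinite $V$, $\Pi f$ is the mean of $f$. For finite $V$, it is the conditional mean given the conserved quantity $\sum_vI_v$ modulo 1. In both cases $\Pi U=U\Pi=\Pi$. Define the minimum cut
\[
\kappa=\inf\{\Lambda(1_S):\ S\text{ finite},\ \emptyset\ne S\ne V\}.
\]
We say that $f\in L^2$ has \emph{degree below} $R$ if $\hat f(k,l)=0$ for $|k|\ge R$. This requires no regularity in $\theta$.

\begin{theorem}\label{mixA}
Assume (A). Let $f$ and $g$ have degrees below the positive integers $R$ and $R'$. Put $f'=U^Rf$ and $g'=U^{-R'}g$. For $n\ge R+R'$,
\begin{equation}\label{res}
(U^nf,g)=\sum_{k\in\mathcal Z}\hat f'(k,0)\,\overline{\hat g'(k,0)}\;e^{-2\pi(n-R-R')\Lambda(k)},
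\end{equation}
and
\begin{equation}\label{rate}
|(U^nf,g)-(\Pi f,\Pi g)|\le e^{-2\pi\kappa(n-R-R')}\|f\|_2\|g\|_2 .
\end{equation}
The rate $2\pi\kappa$ cannot be increased. For all $f,g\in L^2$ we have $(U^nf,g)\to(\Pi f,\Pi g)$. In particular, every infinite lattice is mixing.
\end{theorem}

\begin{proof}
By Lemma \ref{paths}(b), $f'$ has no incoming component. For outgoing $\chi$, part (c) gives $(g',\chi)=(g,U^{R'}\chi)=0$, so $g'$ has no outgoing component. By part (a), only paths that stay at one resting state contribute to $(U^{n-R-R'}f',g')$. This is (\ref{res}).

The terms with constant $k$ sum to $(\Pi f',\Pi g')=(\Pi f,\Pi g)$. For nonconstant $k$, connectedness gives $\Lambda(k)>0$. Moreover,
\[
\Lambda(k)=\sum_{j\ge1}\big[\Lambda(1_{\{k\ge j\}})+\Lambda(1_{\{k\le-j\}})\big]\ge\kappa ,
\]
since one of these finite level sets is nonempty and proper. The Cauchy--Schwarz inequality gives (\ref{rate}).

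Part (a) also gives $(U^n\chi_{k,0},\chi_{k,0})=e^{-2\pi n\Lambda(k)}$ for all $n\ge0$. Taking $k=1_S$ proves optimality. Finally, dominated convergence in (\ref{res}) gives the limit for functions of finite degree, and these are dense in $L^2$.
\end{proof}

Thus the resonances are exactly the numbers $e^{-2\pi\Lambda(k)}$, with no polynomial prefactors in (\ref{res}). On $\mathbb Z^d$ with uniform coupling the mixing rate is $4\pi d|\varepsilon|$, however small $|\varepsilon|$ is.

For finite $V$, call $f$ \emph{relative} if $\hat f(k,l)=0$ unless $\sum_vk_v=\sum_vl_v=0$. This subspace is preserved by each $U_\xi$, and on it $\Pi$ is the mean. For two rotors it consists of the observables of the reduced map of \cite{OU16}. That map therefore has the resonances $e^{-4\pi|j\varepsilon|}$, $j\in\mathbb Z$, when $\varepsilon<0$.

For (B) we use the weight and norm
\[
w(k,l)=e^{2\pi\tau(|k-l|-|k|)},\qquad \|f\|_w^2=\sum_{k,l}w(k,l)^2|\hat f(k,l)|^2 .
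\]

\begin{lemma}\label{blocks}
Assume (B). For every small $\tau>0$ there are $\delta,C>0$ and $\rho<1$ with the following property. Let $\sum_v\xi_v=0$ and $|\xi|\le\delta$. Split the relative functions into constants and functions of mean zero. Then, in the norm $\|\cdot\|_w$,
\[
U_\xi=\begin{pmatrix}e^{-2\pi\Lambda(\xi)}&A_\xi\\ A'_\xi&D_\xi\end{pmatrix},\qquad
\|A_\xi\|,\|A'_\xi\|\le C|\xi|,\qquad\|D_\xi\|\le\rho .
\]
\end{lemma}

\begin{proof}
Label states by $(h,k)$ with $h=k-l$. A step is then $(h,k)\to(k,k')$, with $m=h+k'-2k$. Different values of $k$ give blocks with orthogonal domains and orthogonal ranges. After conjugation by the weight, block $k$ has the matrix
\[
M_k(k',h)=c_{k+\xi}(m)\,e^{2\pi\tau(2|k|-|h|-|k'|)} .
\]
If $k+\xi\ne0$, put $\nu=(k+\xi)/|k+\xi|$ and $a(h)=e^{-2\pi\tau(|h|+\nu\cdot h)}\le1$. Then
\begin{equation}\label{factor}
M_k(k',h)=e^{4\pi\tau(|k|+\nu\cdot k)}\;a(k')\;\big[c_{k+\xi}(m)e^{2\pi\tau\nu\cdot m}\big]\;a(h).
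\end{equation}
Up to a reflection and a shift of $h$, the bracket is convolution with the Fourier coefficients of $\Phi^\tau_{k+\xi}$. Its norm is at most $\|\Phi^\tau_{k+\xi}\|_\infty$.

Let $k\ne0$ and $\delta<1$, so that $|k+\xi|\ge(1-\delta)|k|$. The vector $\nu$ has zero sum, and $|\nabla_b\nu|\le\sqrt2$. By concavity, $\tanh(\pi\tau x)\ge x\tanh(\sqrt2\pi\tau)/\sqrt2$ for $0\le x\le\sqrt2$. Hence (\ref{sup}) gives
\[
\|M_k\|\le e^{-2\pi\beta|k|},\qquad \beta=(1-\delta)\,\Gamma\,\frac{\tanh(\sqrt2\pi\tau)}{\sqrt2}-4\tau .
\]
Since $\pi\Gamma>4$, we have $\beta>0$ for small $\tau$ and then small $\delta$.

The constant function lies in the domain and range of block $k=0$ only, and its diagonal entry is $c_\xi(0)$. At $\xi=0$ this block fixes the constants and has norm at most $e^{-4\pi\tau}$ on their complement. For $\xi\ne0$, (\ref{factor}) shows that the block differs from its value at $\xi=0$ by at most $\|\Phi_\xi^\tau-1\|_\infty$. By (\ref{near}) this is at most $C|\xi|$, because $x\coth(\pi\tau x)$ is bounded on $(0,\sqrt2]$. Decrease $\delta$ until $\rho=\max(e^{-2\pi\beta},e^{-4\pi\tau}+C\delta)<1$.
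\end{proof}

\begin{theorem}\label{mixB}
Assume (B). The relative motion is mixing, and relative functions $f,g$ satisfy
\[
|(U^nf,g)-(f,1)(1,g)|\le\rho^n\|f\|_w\|g\|_{1/w}.
\]
In particular, correlations of real-analytic relative observables decay exponentially.
\end{theorem}

\begin{proof}
Apply Lemma \ref{blocks} with $\xi=0$. Since $|\log w|\le2\pi\tau|l|$, analytic functions have finite norms for small $\tau$. They are dense among the relative functions.
\end{proof}

\paragraph{Cauchy distribution}

Write $\E_\omega$ for the expectation when $I(0)=\omega\in\mathbb R^V$ is fixed and the angles $\theta_v(0)$ are independent and uniform.

\begin{theorem}\label{exact}
Assume (A), and let $\omega$ be arbitrary. The forward orbit is almost surely defined, and each $\theta(n)$ is uniform. If $\xi_1,\dots,\xi_n\in\mathcal R$ satisfy $\|\xi_{j+1}-\xi_j\|_\infty\le1$ for $1\le j<n$, then
\begin{equation}\label{main}
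\E_\omega\exp\Big(2\pi i\sum_{j=1}^n\xi_j\cdot F(\theta(j))\Big)=\exp\Big(-2\pi\sum_{j=1}^n\Lambda(\xi_j)\Big).
\end{equation}
In particular, $P(n)$ has exactly the law of $nW(1)$. Each $I_v(n)$ is Cauchy with centre $\omega_v$ and scale $n\sum_{b\ni v}|\varepsilon_b|$.
\end{theorem}

\begin{proof}
Conditioning on $I(0)$ under $\mu$ is the projection onto the resting states. By (\ref{product}), we must consider paths from $(0,0)$ to a state $(k_n,0)$, in which step $i$ uses $\zeta_i=\xi_{n+1-i}$. Put $m_i=l_i-l_{i-1}$.

Lemma \ref{kick} gives $m_i\cdot(k_{i-1}+\zeta_i)\ge0$, with equality only if $m_i=0$. Sum by parts, using $l_0=l_n=0$ and $k_i-k_{i-1}=l_i$:
\[
0\le\sum_{i=1}^nm_i\cdot(k_{i-1}+\zeta_i)=-\sum_{i=1}^{n-1}l_i\cdot(l_i+\zeta_{i+1}-\zeta_i)\le0 .
\]
The last inequality holds because $x(x+y)\ge0$ for integer $x$ and $|y|\le1$. Hence all $m_i$ vanish, and the path stays at $(0,0)$. Its amplitude is $\prod_jc_{\xi_j}(0)$. This proves (\ref{main}) for almost every $\omega$.

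For $l\ne0$ the state $(0,l)$ is outgoing. Lemma \ref{paths}(a) therefore gives $\E_\omega e^{2\pi il\cdot\theta(j)}=0$ for almost every $\omega$.

We pass to every $\omega$ by induction on $j$. Suppose that, for every $\omega$, the angles before time $j$ almost surely avoid the poles. Each coordinate of $\theta(j)$ depends on finitely many initial coordinates, and it is continuous wherever the earlier poles are avoided. By dominated convergence, $\E_\omega e^{2\pi il\cdot\theta(j)}$ is a continuous function of finitely many coordinates of $\omega$. It therefore vanishes for every $\omega$. So $\theta(j)$ is uniform and almost surely avoids the poles, which completes the induction. The same continuity argument extends (\ref{main}) to every $\omega$.

Taking all $\xi_j$ equal gives the law of $P(n)$.
\end{proof}

The kicks are not independent: for two rotors, two consecutive kicks determine all the others. Equation (\ref{main}) says that slowly varying linear statistics cannot detect this dependence.

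\begin{theorem}\label{approx}
Assume (B). There are $C,\delta>0$ such that, for all $n$ and all $|\xi_j|\le\delta$,
\[
\Big|\int\exp\Big(2\pi i\sum_{j=1}^n\xi_j\cdot F(\theta(j))\Big)d\mu-\exp\Big(-2\pi\sum_{j=1}^n\Lambda(\xi_j)\Big)\Big|\le C\sum_{j=1}^n|\xi_j|^2 .
\]
In particular, $P(n)/n$ converges in law to $W(1)$. At each fixed argument, the characteristic functions differ by $O(1/n)$.
\end{theorem}

\begin{proof}
Subtracting a constant vector from $\xi_j$ changes neither $\Phi_{\xi_j}$ nor $\Lambda(\xi_j)$, so we may assume zero sums. Put $\zeta_i=\xi_{n+1-i}$ and write $U_{\zeta_i}\cdots U_{\zeta_1}1=x_i+y_i$, where $x_i$ is the mean. Then $|x_i|\le1$ by (\ref{product}), and $x_0=1$, $y_0=0$. Lemma \ref{blocks} gives
\[
\|y_i\|_w\le\rho\|y_{i-1}\|_w+C|\zeta_i|,\qquad
|x_i-e^{-2\pi\Lambda(\zeta_i)}x_{i-1}|\le C|\zeta_i|\,\|y_{i-1}\|_w .
\]
The total error is at most
\[
C^2\sum_{j<i}\rho^{i-1-j}|\zeta_i||\zeta_j|\le \frac{C^2}{1-\rho}\sum_i|\zeta_i|^2 . \qedhere
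\]
\end{proof}

From now on, the initial law is that of Theorem \ref{exact} in regime (A). In regime (B) it is $\mu$, with $I(0)\in[0,1)^V$.

\paragraph{The fluctuation of energy}

Let $H(n)$ be the total energy at time $n$, and let $\mathcal K(n)=\frac12|I(n)|^2$ be its kinetic part.

\begin{theorem}\label{energy}
Let $V$ be finite. In both regimes, $H(n)/n^2$ converges in law to $\frac12|W(1)|^2$. In regime (A) with $I(0)=0$, the kinetic energy $\mathcal K(n)$ has exactly the law of $\frac12n^2|W(1)|^2$. In that case, for $n\ge1$ and $p>0$, the moment $\E|H(n)|^p$ is finite if and only if $p<1/2$.
\end{theorem}

\begin{proof}
Each $\theta(n)$ is uniform. The potential energy therefore has a law independent of $n$, with all moments finite. Apply Theorems \ref{exact} and \ref{approx} to the kinetic part. The coordinates of $W(1)$ are Cauchy, so $\E|W(1)|^{2p}<\infty$ exactly when $2p<1$.
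\end{proof}

For two rotors starting from rest with $\varepsilon<0$, this gives $\Pr(\mathcal K(n)>x)=\frac2\pi\arctan(n|\varepsilon|/\sqrt x)$.

\paragraph{Superdiffusion}

We now compare whole orbits with the Cauchy process. The proof uses smoothing and gluing as in \cite{BP}, with a kernel of Ingham's type \cite{Ing}.

\begin{theorem}\label{strong}
Assume (A), and let $\omega$ be arbitrary. The orbit and the process $W$ can be realized on one probability space so that
\[
\Pr\big(|P_v(n)-W_v(n)|>x\big)\le C\exp(-cx/\log^2x)
\]
for all $v\in V$, $n\ge1$ and $x\ge2$. The constants $C,c>0$ are absolute; they do not depend on the graph, the couplings or $\omega$. Almost surely, for every $v$,
\[
P_v(n)=W_v(n)+O\big(\log n\,(\log\log n)^2\big).
\]
\end{theorem}

\begin{proof}
Put $\beta_i=\beta_*/(i\log^2i)$ for $i\ge2$, with $\beta_*$ chosen so that $\sum_i\beta_i=1$. Let $\psi$ be the probability density proportional to
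\[
\prod_{i\ge2}\Big(\frac{\sin\pi\beta_ix}{\pi\beta_ix}\Big)^2 .
\]
The Fourier transform of the $i$th factor is supported in $[-\beta_i,\beta_i]$. The partial products converge in $L^1$, being dominated by the first factor. Hence $\int\psi(x)e^{2\pi i\eta x}dx=0$ for $|\eta|>1$. For large $|x|$, at least $c|x|/\log^2|x|$ factors are at most $1/4$, and all the others are at most 1. So $\psi$ has tails of the form stated in the theorem.

Let $N=(N_v(j))$ and $N'=(N'_v(j))$ be arrays of independent variables with density $\psi$, independent of $P$ and $W$. We claim that $(P(j)+N(j))_{j\ge1}$ and $(W(j)+N'(j))_{j\ge1}$ have the same law.

Compare their characteristic functions at $\eta_1,\dots,\eta_n\in\mathcal R$. If some entry exceeds 1 in absolute value, both vanish. Otherwise put $\xi_j=\eta_j+\dots+\eta_n$. Then $\sum_j\eta_j\cdot P(j)=\sum_j\xi_j\cdot F(\theta(j))$ and $\|\xi_{j+1}-\xi_j\|_\infty\le1$. By (\ref{main}) and the independent increments of $W$, the two characteristic functions agree. This proves the claim.

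Now sample an array $Y$ from this common law. Given $Y$, sample $(\theta(0),N)$ and $(W,N')$ from their regular conditional laws given $P+N=Y$ and $W+N'=Y$, respectively. Then $P-W=N'-N$ at all integer times $n\ge1$, which gives the tail bound. The Borel--Cantelli lemma gives the almost sure bound.
\end{proof}

The increments of $W_v$ are independent and Cauchy, and $\sum_n1/(n\log n)=\infty$. The second Borel--Cantelli lemma and Theorem \ref{strong} therefore give, in regime (A),
\[
\limsup_{n\to\infty}\frac{|I_v(n)|}{n\log n}=\infty
\]
for every rotor, every initial action, and almost all initial angles.

\begin{theorem}\label{functional}
In both regimes, $t\mapsto P(\lfloor nt\rfloor)/n$ converges in law to $W$ in the Skorokhod $J_1$ topology, jointly for every finite set of rotors.
\end{theorem}

\begin{proof}
In (A) this follows from Theorem \ref{strong}, because $W(\lfloor nt\rfloor)/n$ has, as a process, the law of $W(\lfloor nt\rfloor/n)$.

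In (B), Theorem \ref{approx} gives convergence of the finite-dimensional distributions. Let $n_1<n_2<n_3$ and $D=n_3-n_1$. For any $v,v'$, put $X=P_v(n_2)-P_v(n_1)$ and $Y=P_{v'}(n_3)-P_{v'}(n_2)$. Take $x\ge1/\delta$ and $y,y'\in[0,1/x]$. Expand the cosines below into exponentials, and compare with $W$ by Theorem \ref{approx}. This gives
\[
\E\big[(1-\cos2\pi yX)(1-\cos2\pi y'Y)\big]\le CD^2/x^2+CD/x^2 .
\]
The average of $1-\cos2\pi yX$ over $y\in[0,1/x]$ is at least $1/2$ when $|X|\ge x$. Averaging over $y$ and $y'$ gives $\Pr(|X|\ge x,|Y|\ge x)\le CD^2/x^2$. After enlarging $C$, this also holds for $x<1/\delta$.

Sum over $v,v'$ and rescale. The processes $X_n(t)=P(\lfloor nt\rfloor)/n$ satisfy
\[
\Pr\big(|X_n(t_2)-X_n(t_1)|\ge x,\ |X_n(t_3)-X_n(t_2)|\ge x\big)\le Cx^{-2}(t_3-t_1)^2
\]
for $t_1\le t_2\le t_3$. Here we used that one increment vanishes if $t_3-t_1<1/n$. By Chentsov's criterion, this bound and finite-dimensional convergence to a stochastically continuous c\`adl\`ag process imply $J_1$ convergence. See \cite[Theorem 13.5]{Bil}, whose proof also applies to vector-valued paths.
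\end{proof}

\paragraph{Lyapunov exponent}

Take two rotors with $\varepsilon<0$, and put $\alpha=2\pi|\varepsilon|$ and $q_n=\theta_1(n)-\theta_2(n)$. The tangent equation of the reduced map is
\[
u_{n+1}-2u_n+u_{n-1}=K_nu_n,\qquad K_n=\alpha/\cos^2\pi q_n .
\]
The logarithm of the Jacobian norm is integrable. By Theorem \ref{mixA}, the top exponent $\lambda$ is constant almost everywhere.

\begin{theorem}\label{lyap}
For $0<\alpha\le1$ we have $\frac1{18}\alpha^{1/3}\le\lambda\le3\alpha^{1/3}$.
\end{theorem}

\begin{proof}
Use the norm $\sigma|u_n|+|u_n-u_{n-1}|$ with $\sigma=\alpha^{1/3}$. One step multiplies it by at most $(1+\sigma)(1+K_n/\sigma)$. Since $\int_0^1\log(1+y/\cos^2\pi q)\,dq=2\operatorname{arsinh}\sqrt y$, we obtain
\[
\lambda\le\sigma+2\sqrt{\alpha/\sigma}=3\alpha^{1/3}.
\]

For the lower bound, take $u_0=u_1=1$. The sequence $u_n$ is then nondecreasing and convex. Put $M=\lceil\alpha^{-1/3}\rceil\le2\alpha^{-1/3}$, and call $j$ good if $|\cos\pi q_j|\le1/M$. At a good time $K_j\ge1/M$, so $u_{j+M}\ge2u_j$.

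By Lemma \ref{paths}(c), $(U^n\chi_{0,l},\chi_{0,l'})=0$ for $l\ne0$ and $n\ge1$. Thus the $q_j$ are pairwise independent under $\mu$. The number $S$ of good times among $M$ consecutive times satisfies $\E S\ge2/\pi$ and $\E S^2\le\E S+(\E S)^2$. Hence $\Pr(S>0)\ge2/(\pi+2)>1/3$.

In each window of length $2M$, therefore, $u$ at least doubles with probability at least $1/3$. Taking expectations of $\log u_n$ gives $\lambda\ge\log2/(6M)\ge\alpha^{1/3}/18$.
\end{proof}

In \cite{OU16,OU17}, $\lambda$ is identified with the mean logarithm of the larger eigenvalue of the one-step Jacobian. That mean equals
\[
\int_0^12\operatorname{arsinh}\frac{\sqrt\alpha}{2|\cos\pi q|}\,dq=O\big(\sqrt\alpha\log(1/\alpha)\big).
\]
Theorem \ref{lyap} shows that the identification fails at weak coupling.

\paragraph{Conclusion}

For negative couplings, the Cauchy superdiffusion of two rotors is an exact law at every time, and it persists for arbitrarily many interacting rotors. One sign condition on the Fourier modes of a kick yields this law, the pathwise approximation, and all resonances, including those of infinite lattices. Above the positive instability threshold, exponential mixing and the functional Cauchy limit still hold. We have not treated couplings of mixed sign, positive couplings on infinite graphs, or the range $\Gamma\le4/\pi$, which for two rotors is $0<\varepsilon\le2/\pi$.

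\begin{thebibliography}{99}
\bibitem{KL} G. Keller and C. Liverani, \textit{Commun. Math. Phys.} \textbf{262}, 33 (2006).
\bibitem{GO} B. Gutkin and V. Osipov, arXiv:1503.02676.
\bibitem{Dual} A. Christopoulos, A. De Luca, D. L. Kovrizhin and T. Prosen, arXiv:2307.01786; A. Lakshminarayan, arXiv:2307.04950.
\bibitem{SBJ} J. Slipantschuk, O. F. Bandtlow and W. Just, \textit{Nonlinearity} \textbf{30}, 2667 (2017); arXiv:2211.05925.
\bibitem{PS} M. Pollicott and B. Sewell, \textit{Nonlinearity} \textbf{36}, 110 (2023).
\bibitem{AD} J. Aaronson and M. Denker, \textit{Stoch. Dyn.} \textbf{1}, 193 (2001).
\bibitem{JPZ} P. Jung, F. P\`ene and H.-K. Zhang, arXiv:1809.08021.
\bibitem{OU16} K. Okubo and K. Umeno, Canonical superdiffusion and energy fluctuation divergence, arXiv:1610.01254.
\bibitem{VS} R. Venegeroles and A. Saa, \textit{J. Stat. Mech.} P01005 (2008).
\bibitem{OU17} K. Okubo and K. Umeno, Proof of time's arrow with perfectly chaotic superdiffusion, arXiv:1703.10888.
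\bibitem{RRW} A. B. Rechester, M. N. Rosenbluth and R. B. White, \textit{Phys. Rev. A} \textbf{23}, 2664 (1981).
\bibitem{Letac} E. J. G. Pitman and E. J. Williams, \textit{Ann. Math. Statist.} \textbf{38}, 916 (1967); G. Letac, \textit{Proc. Amer. Math. Soc.} \textbf{67}, 277 (1977).
\bibitem{AF} K. Aomoto and P. J. Forrester, \textit{Compositio Math.} \textbf{121}, 263 (2000).
\bibitem{FR} F. Faure and N. Roy, \textit{Nonlinearity} \textbf{19}, 1233 (2006).
\bibitem{Lew} J. Lewowicz, \textit{J. Differential Equations} \textbf{38}, 192 (1980).
\bibitem{LP} P. D. Lax and R. S. Phillips, \textit{Scattering Theory}, Academic Press, 1967.
\bibitem{BP} I. Berkes and W. Philipp, \textit{Ann. Probab.} \textbf{7}, 29 (1979).
\bibitem{Ing} A. E. Ingham, \textit{J. London Math. Soc.} \textbf{9}, 29 (1934).
\bibitem{Bil} P. Billingsley, \textit{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.
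\end{thebibliography}
\end{document}
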